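\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Static}{\textsc{Static}}
\newcommand{\Wallet}{\textsc{Wallet}}
\newcommand{\Buyback}{\textsc{Buy-Back}}
\setlist{itemsep=1pt,topsep=3pt}

\title{Dynamic Auctions Robust to Every Degree of Buyer Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study repeated auctions in which no buyer pays more in a round than her value for what she receives, and each buyer has an arbitrary private discount factor or lookahead. We give a single mechanism that, for every such population and every horizon, earns in equilibrium a constant fraction of the revenue of the best dynamic mechanism designed for that population. This holds for any number of non-identical buyers with subadditive valuations over any number of items. The proof also determines the optimal revenue, up to a constant factor, as a function of the buyers' patience. For one item, a posted-price version needs no equilibrium assumption and also handles learning buyers. If buyers are willing to pay more than their value, no constant fraction is achievable, even with one buyer.
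\end{abstract}

\section{Introduction}

Sellers like to be paid in advance. Subscriptions, season tickets and prepaid advertising accounts all charge for goods before the buyer knows what they are worth to her. Dynamic auctions outperform repeated one-shot auctions for the same reason \cite{PPPR16,ADH16,MPTZ16}. How much can be collected in advance depends on how much a buyer cares about the future, which the seller does not observe.

Agrawal, Balkanski, Mirrokni and Sivan \cite{ABMS19}, following the single-buyer work \cite{ADMS18}, asked for one mechanism that does well on a mixed population. For one item and i.i.d.\ buyers, they obtain a constant fraction of the optimal revenue as the horizon tends to infinity. Each of their $n$ buyers must be either naive (myopic or no-regret) or sophisticated (lookahead $\Omega(n)$ or no-policy-regret). The sophisticated buyers must also be willing to pay more than their value in some rounds.

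Much of the dynamic auctions literature rules out such payments, and without them buyers no longer fall into two classes. For some distributions with mean $\mu$, a $k$-lookahead buyer can then be charged only about $\log(k\mu)$ per round \cite{ADMS18}. Every lookahead and every discount factor has its own optimal revenue, and a robust mechanism has to match all of them at once. We study the following question:
\begin{center}
\emph{Can one auction compete with a seller who knows exactly how patient each buyer is?}
\end{center}

\paragraph{The setting.}
In each of $T$ rounds, a seller offers $m$ perishable items to $n$ buyers. Buyer $i$ draws a fresh subadditive valuation from a known distribution $F_i$, which may correlate the items arbitrarily. Buyers have \emph{limited liability}, as in \cite{BSW21}: they never accept negative utility in a round. Each buyer either discounts by a factor $\delta_i\in[0,1]$ or looks $k_i\ge0$ rounds ahead. We write $d_i$ for her attitude, and $\OPT_T(\bd)$ for the optimal total revenue of a seller who knows $\bd=(d_1,\dots,d_n)$.

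\paragraph{Upper bound on revenue.}
Let $\Rev$ be the optimal one-round revenue. Let $z_i$ be buyer $i$'s interim utility in an equilibrium of simultaneous first price auctions. For discounting buyers we prove
\[
\OPT_T(\bd)=\Theta\bigg(T\,\Rev+\sum_{i=1}^n\sum_{t=1}^T\E\min\Big\{z_i,\ \E[z_i]\sum_{s=1}^{T-t}\delta_i^s\Big\}\bigg).
\]
Beyond the static revenue, the seller can thus take each buyer's current surplus, up to the present value of her future surplus. A similar formula holds for lookahead buyers. We measure robustness against $\OPT_T(\bd)$ itself, with no additive loss.

\begin{definition}\label{def:robust}
A mechanism is \textbf{$c$-robust} if for every $T$ there are strategies $s_i(d_i)$ such that, for every profile $\bd$ of discount factors and lookaheads, $(s_i(d_i))_i$ is an equilibrium with expected revenue at least $c\cdot\OPT_T(\bd)$.
\end{definition}

Since $s_i$ depends on $d_i$ alone, no buyer needs to know anything about the patience of the others.

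\paragraph{Main result.}
We construct a $\frac1{175}$-robust mechanism that does not depend on $T$ (Theorem~\ref{thm:main}). It mixes a near-optimal static auction with first price auctions to which buyers can prepay for admission. To our knowledge, no such guarantee was known even for one buyer and one item.

For one item, a posted-price version is a constant approximation for all discount factors whenever buyers play undominated strategies (Theorem~\ref{thm:one}). Against no-regret and no-policy-regret learners it earns a constant fraction of the benchmark of \cite{ABMS19}, without any payment above value. Finally, limited liability cannot be dropped: without it, no mechanism is a constant approximation for all discount factors (Theorem~\ref{thm:no}).

\subsection{Overview of challenges and technical approach}

The first difficulty is the benchmark. Welfare is far too large, and static revenue is far too small. We bound the optimum with a potential function, the amount by which the utility promised to a buyer exceeds the present value of her future surplus. While the potential is zero, the seller can collect only a truncated part of the buyer's current surplus without raising it. While it is positive, the interest owed on the promise cancels the gain.

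The second difficulty is that buyers compete for supply, and the seller does not know which of them are worth serving. The mechanism of \cite{ABMS19} adapts its reserve prices to the population. We show that one fixed auction leaves each buyer enough surplus for every population at once, up to a loss covered by static revenue. This splits the dynamic problem into $n$ single-buyer problems.

The third difficulty is to price a promise without knowing how it is discounted. Each buyer gets a wallet that is spent at a bounded rate on a higher probability of admission, so she chooses for herself how far ahead to prepay. A very impatient buyer needs a far better exchange rate, which we can afford only on very small deposits. These turn out to be enough, because dividing the deposit by $\kappa$ costs only $\ln\kappa$ times the static revenue.

Lookahead buyers need one more idea. Their window moves forward each round, so they will hold a promise that they always plan to redeem later. The optimal seller can therefore promise the same future items to many of them. We match this with a buy-back option that is never exercised in equilibrium.

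\subsection{Related work}

\paragraph{Heterogeneous buyers.}
The closest papers are \cite{ADMS18,ABMS19}. Under per-round individual rationality, the positive result of \cite{ADMS18} covers one buyer who is either myopic or has infinite lookahead. The papers \cite{BMSW18,CWWZ23} design auctions for buyers known to use mean-based learning.

\paragraph{Dynamic auctions with known patience.}
Constant approximations with ex-post individual rationality are known for one buyer \cite{ADH16,MPTZ16} and for several \cite{MPTZ20}. Our wallets descend from the bank accounts of \cite{MPTZ16} and the pay-to-play mechanisms of \cite{BSW21}. The decomposition of a payment into a static price and a promise also appears in \cite{ADH16,MPTZ16}. Hard liquidity constraints are studied in \cite{KS24}, and a known difference in patience between the two parties in \cite{KLM20}.

\paragraph{Static tools.}
We use the bidding argument of Feldman, Fu, Gravin and Lucier \cite{FFGL13} for simultaneous auctions. Entry fees on top of such auctions appear in \cite{DFLSV20,CCW23}, and simulated bidders in \cite{DFLSV20}. Lemma~\ref{lem:positive} adapts the surrogate matching technique of \cite{HKM11,BH11,DW12}. Our posted-price bounds follow \cite{CHMS10}, and Lemma~\ref{lem:down} is a version of the known fact that with one item only downward incentive constraints matter \cite{Moo84,BOT26}. Deterring overbids by occasionally charging the reported value also appears in \cite{BOT26}.

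\section{Preliminaries}

A valuation is a monotone subadditive function $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. For a lottery $x$ over bundles, $v(x)$ is its expected value. We write $v'\le v$ if $v'(S)\le v(S)$ for all $S$. The valuations $v_{i,t}\sim F_i$ are private and independent across buyers and rounds. Each $F_i$ has finite support, and $\bar\mu_i=\E[v_{i,t}([m])]$.

In each round the seller exchanges private messages with the buyers, before or after they learn that round's valuations. The seller then allocates disjoint bundles $S_{i,t}$ and collects payments $p_{i,t}\ge0$. The rules are fixed in advance and may be randomized and history dependent. A buyer sees at least her own bundle and payment, and may sit out any round at no cost. Her utility in round $t$ is $u_{i,t}=v_{i,t}(S_{i,t})-p_{i,t}$. Revenue is $\E\sum_{i,t}p_{i,t}$. All rules and strategies are measurable, and statements about histories hold almost surely.

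\begin{definition}[Limited liability]
A \emph{plan} at round $t$ is a rule for acting in rounds $t,\dots,T$. It is \emph{admissible} if, given the buyer's history and the others' strategies, her utility is almost surely nonnegative in each of these rounds. Buyers use only admissible plans.
\end{definition}

For a finitely supported random variable $z\ge0$, put
\[
\mu=\E z,\qquad g(b)=\E\min\{z,b\},\qquad r=r(z)=\max_{e\ge0}e\Pr(z\ge e).
\]
The same quantities for $z_i$ are $\mu_i,g_i,r_i$. The right derivative of $g$ at $s$ is $\Pr(z>s)\le r/s$, so
\begin{equation}\label{eq:log}
g(\kappa b)\le g(b)+r\ln\kappa\qquad(b\ge0,\ \kappa\ge1).
\end{equation}

\subsection{Heterogeneous patience}

A \emph{planner} has weights $1=d(0)\ge d(1)\ge\dots\ge0$. At the start of round $t$ she values a plan at $\E\sum_{s=0}^{T-t}d(s)u_{i,t+s}$. She picks a plan, follows it for one round, and then plans again. A \emph{discounter} has $d(s)=\delta^s$. A \emph{$k$-lookahead buyer} has $d(s)=1$ for $s\le k$ and $d(s)=0$ otherwise.

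\begin{definition}[Equilibrium and optimal revenue]
A strategy profile is an \emph{equilibrium} if, in every round on the path of play, each buyer follows an admissible plan of maximum value. $\OPT_T(\bd)$ is the supremum of revenue over all mechanisms and all their equilibria, and $\Rev=\OPT_1$.
\end{definition}

In particular, the benchmark includes the mechanisms that are dynamically incentive compatible and ex-post individually rational in every round. We assume $\Rev>0$, since otherwise all valuations are zero. For $\nu\ge0$ define
\[
b_{i,t}(\nu)=\begin{cases}\nu\sum_{s=1}^{T-t}\delta_i^s&\text{if $i$ is a discounter,}\\[2pt]
\min\{k_i\bar\mu_i,\ (T-t)\nu\}&\text{if $i$ is a lookahead buyer.}\end{cases}
\]
The \emph{reach} $H_t$ of a planner at round $t<T$ is $\max\{k\le T-t:d(k)\ge\frac12\}$ if $d(1)\ge\frac12$, and is $d(1)$ otherwise. Put $H_T=0$. A $k$-lookahead buyer has $H_t=\min\{k,T-t\}$. For a discounter,
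\begin{equation}\label{eq:reach}
\textstyle\sum_{s=1}^{T-t}\delta^s\le3H_t.
\end{equation}
This is clear if $\delta<\frac12$ or $H_t=T-t$. Otherwise $H_t\ge1$ and $\delta^{H_t+1}<\frac12$, so $\sum_{s\ge0}\delta^s\le2(H_t+1)$.

\paragraph{Undominated strategies.}
A plan is \emph{dominated} if another admissible plan is at least as good against all limited-liability strategies of the others that are consistent with the buyer's history, and is better against some. A planner plays an \emph{undominated strategy} if she never picks a dominated plan.

\subsection{Heterogeneous learning}

Learners appear only in the posted-price mechanism, and they too have limited liability. Two experts suffice. Both buy whenever the value exceeds the price. The first never prepays, and the second prepays its whole surplus whenever this is allowed. A \emph{no-regret learner} has expected utility at least that of the first expert on the offers she actually received, less $o(T)$. A \emph{no-policy-regret learner} has expected utility at least what either expert would have obtained if used from the start, less $o(T)$. These guarantees are conditional on the mechanism's initial public coin.

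\section{Repeated Auction Mechanism with Wallets}

\paragraph{The base auction.}
Sell the items in simultaneous first price auctions with independent uniform tie-breaking. Bids lie in $\{0,\eta,\dots,\ell\eta\}$, where $\eta=\Rev/(2m)$ and $\ell\eta$ exceeds every possible value of $[m]$. Fix a Bayes--Nash equilibrium of this finite game, ignoring limited liability. Let $x_i(v)$ and $P_i(v)$ be the interim lottery and payment of buyer $i$ with valuation $v$, and let
\[
z_i(v)=v(x_i(v))-P_i(v)\ge0.
\]
In the \emph{base auction}, buyers report valuations and the seller places their equilibrium bids. A buyer who does not take part is replaced by a fresh draw from $F_i$, whose bundle is discarded.

Payments are collected \emph{proportionally}. To collect an amount $q\le v(x_i(v))$ from a buyer who reported $v$, the seller charges $q\,v(S)/v(x_i(v))$ when her bundle is $S$, with $0/0=0$. The expected charge is $q$, and it never exceeds the reported value. Normally $q=P_i(v)$. When deposits are allowed, the buyer may name an amount $y\in[0,z_i(v)]$ with her report. The seller then collects $q=P_i(v)+y$ and adds $y$ to her balance $c_i$.

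Balances start at zero and are never refunded in money. A buyer with $\mu_i=0$ has no balance and is always admitted. She contributes nothing to the sums below, and we ignore her in the analysis.

\begin{algorithm}[H]
\caption{Robust repeated auction}\label{alg:main}
Before round 1, publicly draw one of three branches, and use it in every round.
\begin{itemize}
\item With probability $15/175$, \Static: a one-round mechanism with revenue at least $\frac{14}{15}\Rev$.
\item With probability $144/175$, \Wallet\ with $\sigma=1$.
\item With probability $16/175$, \Buyback.
\end{itemize}
\end{algorithm}

\begin{algorithm}[H]
\caption{One round of \Wallet\ with parameter $\sigma\in(0,1]$}\label{alg:wallet}
Let $\rho=\sigma/24$, \ $\bar f_i=\sigma\mu_i/12$, \ $\phi_i(f)=1-e^{-g_i(f)/r_i}$ \ and \ $a_i(f)=\frac13\big(1+f/\bar f_i+\phi_i(f)\big)$.
\begin{enumerate}
\item Deduct the fee $f_i=\min\{c_i,\bar f_i\}$ from each balance.
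\item Draw independent uniform $\xi_i\in[0,1]$, and show $\xi_i$ to buyer $i$. She is \emph{admitted} if $\xi_i\le a_i(f_i)$. The round is \emph{open} for her if $\xi_i\le\rho$.
\item Run the base auction among the admitted buyers. A buyer may deposit if her round is open.
\end{enumerate}
\end{algorithm}

The linear term of $a_i$ returns at least four units of expected surplus for each unit of fee. The concave term $\phi_i$ is aimed at very impatient buyers. Open rounds are rare, so on average a wallet drains faster than it can be filled. A buyer is always admitted in an open round.

\begin{algorithm}[H]
\caption{One round of \Buyback}
\begin{enumerate}
\item Deduct the fee $f_i=\min\{c_i,\mu_i/4\}$ from each balance.
\item Before learning her valuation, buyer $i$ may surrender an amount $e_i\le\bar\mu_i/2$ of what remains.
\item Toss a fair coin. On heads, admit buyer $i$ with probability $\frac12+2f_i/\mu_i$ and run the base auction with deposits allowed. On tails, the lowest-indexed buyer with $e_i>0$, if there is one, gets all items for free with probability $2e_i/\bar\mu_i$.
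\end{enumerate}
\end{algorithm}

\paragraph{The posted-price version for one item.}
The seller visits the buyers in a fixed order. Each buyer sees only her own balance, her own $\xi_i$, and whether the item is still available at her turn. With probability $1/9$ the seller uses, in every round, fixed prices that earn $\Rev/5$ (Lemma~\ref{lem:prices}). With probability $8/9$ the seller runs Algorithm~\ref{alg:wallet} with
\[
\sigma=\tfrac12,\qquad\lambda=2\Rev,\qquad z_i=(v_i-\lambda)^+,
\]
and with Step 3 changed as follows. The item is offered to the admitted buyers in turn at price $\lambda$. If the purchaser's round is open, she may pay more, and the excess is her deposit.

\section{Revenue Analysis: Main Results}

\begin{theorem}\label{thm:main}
For any subadditive distributions $F_1,\dots,F_n$, Algorithm~\ref{alg:main} is $\frac1{175}$-robust. More precisely, let
\[
\Phi=4T\,\Rev+2\sum_{i=1}^n\sum_{t=1}^Tg_i\big(b_{i,t}(\mu_i)\big).
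\]
For every $T$ and every profile $\bd$ of discounters and lookahead buyers, $\OPT_T(\bd)\le\Phi$, and the mechanism earns at least $\Phi/175$ in the equilibrium $(s_i(d_i))_i$.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $m=1$. Suppose each buyer is a no-regret learner, a no-policy-regret learner, or a planner with arbitrary weights who plays an undominated strategy. With $z_i=(v_i-2\Rev)^+$, let
\[
\Psi=3T\,\Rev+\sum_{i\text{ planner}}\ \sum_{t=1}^Tg_i(3H_{i,t}\mu_i)+T\sum_{i\text{ no-policy-regret}}\mu_i.
\]
The posted-price version earns at least $\Psi/750-o(T)$, and the $o(T)$ term is absent if there are no learners. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If all buyers are discounters, then $\OPT_T(\bd)\le\Psi$.
\item If all buyers are discounters or lookahead buyers, then $\OPT_T(\bd)=O(\Psi\log(n+1))$.
\item If the buyers are i.i.d.\ and $s\ge1$ of them are no-policy-regret learners, then $\Psi/T\ge\Rev+q_s^\dagger$, where $q_s^\dagger=\E[v\mid v\ge F^{-1}(1-1/s)]$. This is at least the benchmark of \cite{ABMS19}.
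\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:no}
Suppose, as in \cite{ABMS19}, that a buyer may pay more than her value and bids only after seeing it. For every $c>0$ there is an instance with one buyer, one item and two rounds in which no mechanism earns a $c$ fraction of the optimal revenue for every discount factor.
\end{theorem}

The constants are not optimized. Theorem~\ref{thm:main} concerns a recommended equilibrium, uses a static mechanism as a black box, and makes no computational claim. We do not know whether the logarithm in Theorem~\ref{thm:one}(b) can be avoided in undominated strategies. The proofs are in the appendix and have four parts.

\paragraph{The upper bound (Appendix~\ref{app:upper}).}
Lemma~\ref{lem:positive} shows that payments net of promises are covered by static revenue. Lemma~\ref{lem:upper} uses the potential function to bound the rest.

\paragraph{General revenue and utility bounds (Appendix~\ref{app:general}).}
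Lemma~\ref{lem:base} shows that the surplus left by the base auction can be used in the upper bound. Lemmas~\ref{lem:deposit} and~\ref{lem:wallet} bound the deposits of an arbitrary planner from below.

\paragraph{Equilibrium strategies (Appendix~\ref{app:eq}).}
Lemmas~\ref{lem:eqwallet} and~\ref{lem:buyback} construct the strategies $s_i(d_i)$. They show that \Wallet\ collects the discounters' terms of $\Phi$ and that \Buyback\ collects those of the lookahead buyers. Appendix~\ref{app:main} then proves Theorem~\ref{thm:main}.

\paragraph{One item (Appendices~\ref{app:one} and~\ref{app:no}).}
Lemma~\ref{lem:deposit} is a dominance argument, so it applies to the posted-price version. Together with a bound for learners, it gives Theorem~\ref{thm:one}. Theorem~\ref{thm:no} is proved last.

\appendix

\section{Proof of the Revenue Upper Bound}\label{app:upper}

Lotteries $x(v)$ and prices $P(v)\in\mathbb R$, indexed by the support of a distribution, are \emph{downward compatible} if
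\[
v(x(v))-P(v)\ \ge\ \max\{0,\ v(x(v'))-P(v')\}\qquad\text{whenever }v'\le v.
\]
The prices may be negative. The first lemma shows that static revenue covers even their positive parts.

\begin{lemma}\label{lem:positive}
Let $h=(h_1,\dots,h_n)$ be independent of $(v_1,\dots,v_n)\sim\prod_iF_i$, and let a randomized rule map $h$ and the valuations to disjoint bundles. Let $x_i(h_i,v)$ be the distribution of $i$'s bundle given $h_i$ and $v_i=v$. If $x_i(h_i,\cdot)$ and $P_i(h_i,\cdot)$ are downward compatible for all $i$ and $h_i$, then $\sum_i\E\,P_i(h_i,v_i)^+\le\Rev$.
\end{lemma}

\begin{proof}
Fix $i$ and $h_i$, and drop them from the notation. Let $F(v)$ be the probability of $v$, and let $K=\{v:P(v)>0\}$. For $v'\in K$ with $v'\le v$, put $W(v,v')=v(x(v'))-P(v')$. Over these pairs, consider the linear program
\[
\max_{\gamma\ge0}\ \sum\gamma(v,v')W(v,v')\quad\text{subject to}\quad\sum_{v'}\gamma(v,v')\le F(v),\qquad\sum_v\gamma(v,v')\le F(v').
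\]
Choose an optimum with the largest diagonal mass. We claim that every column constraint is tight. If column $v\in K$ had slack, then $\gamma(v,v)<F(v)$, so row $v$ would have unassigned or off-diagonal mass. By downward compatibility, moving a little of it to $(v,v)$ would not lower the objective. This contradicts the choice of $\gamma$.

Let $\alpha(v)\ge0$ and $\theta(v')\ge0$ be optimal dual variables. Then $\alpha(v)\ge W(v,v')-\theta(v')$, with equality if $\gamma(v,v')>0$. Also $\alpha(v)=0$ if row $v$ has slack.

Now build a one-round mechanism. The seller privately draws $h$ and treats each buyer independently. A report $v$ is replaced by $v'\in K$ with probability $\gamma(v,v')/F(v)$, and the buyer is then assigned the price $P(v')+\theta(v')$. With the remaining probability the report is replaced by a draw from $F$ conditioned to lie outside $K$, and the buyer gets nothing and owes nothing. The given rule is run on $h$ and the replacements.

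The columns are tight, so for every $h$ the replacement of a truthful buyer has distribution $F$. Hence, if the others are truthful, a buyer replaced by $v'\in K$ receives the lottery $x(v')$. Given $h_i$, the true report $v$ yields $\alpha(v)\ge0$. A report $\hat v\le v$ leads only to replacements in $K$ with $v'\le\hat v\le v$, or to nothing, so it yields at most $\alpha(v)$. The expected price is at least $\sum_{v'\in K}F(v')P(v')=\E P^+$. Let $\Pi_i(v)$ be the interim price averaged over $h$, and collect it proportionally. A report with $\Pi_i(v)=0$ receives nothing.

It remains to deter reports $\hat v\not\le v$. With probability $\varepsilon$, cancel the outcome and give a uniformly random bundle to a uniformly random buyer. If her report has $\Pi_i(\hat v)>0$, then with a further probability $\varepsilon'$ charge her reported value for that bundle. Reduce her proportional charge so that her expected payment is exactly $(1-\varepsilon)\Pi_i(\hat v)$. This is possible for small $\varepsilon'>0$, because the supports are finite. A report $\hat v\not\le v$ is now inadmissible if $\Pi_i(\hat v)>0$, and yields only the gift otherwise. The gift does not depend on the reports, so truthful reporting is an equilibrium. Its revenue is at least $(1-\varepsilon)\sum_i\E P_i^+$. Let $\varepsilon\to0$.
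\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that item prices $\lambda_j\ge0$ and functions $\zeta_i\ge0$ satisfy $v(S)\le\zeta_i(v)+\sum_{j\in S}\lambda_j$ for all $i$, all $S$ and all $v$ in the support of $F_i$. Then for every profile of discounters and lookahead buyers,
\[
\OPT_T(\bd)\le T\Big(\Rev+\sum_j\lambda_j\Big)+\sum_{i,t}\E\min\{\zeta_i,\ b_{i,t}(\E\zeta_i)\}.
\]
\end{lemma}

\begin{proof}
Fix a mechanism, an equilibrium and a buyer $i$, and drop the index $i$. If she is a lookahead buyer, set $\delta=1$. In both cases $d(s+1)\le\delta d(s)$. Write $\lambda(x)$ for the expected total of the prices $\lambda_j$ over a lottery $x$.

Let $h$ be her history at the start of round $t$, and let $V_t$ be the value of the plan she then picks, with $V_{T+1}=0$. Condition on $h$ and on her valuation $v$ in round $t$. Let $x$, $p$ and $u=v(x)-p$ be her lottery, expected payment and expected utility in round $t$. Let $w$ be the expected weighted utility of the later rounds of her plan. Put
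\[
Q=u+w,\qquad P=p-w=v(x)-Q.
\]
Then $V_t=\E[Q\mid h]$, and admissibility gives $u,w\ge0$.

We use the optimality of her plans twice. First, with valuation $v$ she could follow the plan as though her valuation had been $v'\le v$. This is admissible, and it yields $v(x(h,v'))-P(h,v')$ because her valuation is independent of everything else. So $x(h,\cdot)$ and $P(h,\cdot)$ are downward compatible. Second, the remainder of her plan is admissible at round $t+1$. Its utilities are nonnegative, so
\[
w\le\delta\,\E[V_{t+1}\mid h,v].
\]

Let $\nu=\E\zeta$. Define $C_{T+1}=0$ and $C_t=\nu+\delta C_{t+1}$. The potential is $\psi_t=(V_t-C_t)^+$. Jensen's inequality and $\delta\le1$ give $\E[\psi_{t+1}\mid h,v]\ge(w-\delta C_{t+1})^+$. Since $u\ge0$, we get $u+\E[\psi_{t+1}\mid h,v]\ge(Q-\delta C_{t+1})^+$. Equivalently,
\begin{equation}\label{eq:step}
p-\E[\psi_{t+1}\mid h,v]\ \le\ v(x)-(Q-\delta C_{t+1})^+\ =\ \min\{v(x),\ P+\delta C_{t+1}\}.
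\end{equation}
We claim that, with $b=b_{i,t}(\nu)$,
\begin{equation}\label{eq:drift}
\E[p+\psi_t-\psi_{t+1}\mid h]\le\E[P^++\lambda(x)\mid h]+\E\min\{\zeta,b\}.
\end{equation}

If $\psi_t>0$, then by \eqref{eq:step} the left side is at most
\[
\E[v(x)\mid h]-(V_t-\delta C_{t+1})+(V_t-C_t)=\E[v(x)\mid h]-\nu\le\E[\lambda(x)\mid h].
\]

Now suppose $\psi_t=0$. For a discounter, $\delta C_{t+1}=b$. For a lookahead buyer, $\delta C_{t+1}=(T-t)\nu$. She also has $w\le k\bar\mu$, since payments are nonnegative, so the left side of \eqref{eq:step} is at most $p\le P+k\bar\mu$. In both cases the left side of \eqref{eq:step} is at most
\[
\min\{v(x),P+b\}\le P^++\min\{v(x),b\}\le P^++\lambda(x)+\min\{\zeta(v),b\}.
\]
This proves \eqref{eq:drift}.

Take expectations in \eqref{eq:drift} and sum over rounds and buyers. Since $\psi_1\ge0=\psi_{T+1}$, the left sides add up to at least the revenue. In each round the bundles are disjoint, so $\sum_i\E\lambda(x_i)\le\sum_j\lambda_j$. In each round we also have $\sum_i\E P_i^+\le\Rev$, by Lemma~\ref{lem:positive} applied to the buyers' histories and the equilibrium allocation of that round.
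\end{proof}

\begin{remark}
One may prefer the smaller benchmark in which a mechanism must also deter inadmissible deviations. The compatibility constraints then hold for all pairs $v,v'$, and Lemma~\ref{lem:positive} can use all pairs and omit its last step. Theorem~\ref{thm:main} holds for that benchmark with $\Rev$ equal to the usual optimal Bayesian incentive compatible revenue.
\end{remark}

\section{General Revenue and Utility Bounds}\label{app:general}

\subsection{Surplus in the base auction}

\begin{lemma}\label{lem:base}
In the base auction, $\sum_ir_i\le\Rev$. There are also prices $\lambda_j\ge0$ with $\sum_j\lambda_j\le3\Rev$ such that $v(S)\le2z_i(v)+\sum_{j\in S}\lambda_j$ for all $i$, all $S$ and all $v$ in the support of $F_i$.
\end{lemma}

\begin{proof}
Truthful reporting in the base auction is admissible, and is a best response among all reports. Let $e_i$ attain $r_i$. Modify the auction so that a report with $z_i(v)\ge e_i$ is charged $P_i(v)+e_i$ proportionally, and any other report has its bundle discarded and pays nothing. The true report yields $(z_i(v)-e_i)^+$, and no report yields more. The revenue is at least $\sum_ir_i$, which proves the first claim.

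Let $\omega_j$ be the expected highest bid on item $j$. The base auction earns $\sum_j\omega_j$, so this sum is at most $\Rev$. Nobody bids $\ell\eta$ in equilibrium: such a bid wins with positive probability, and replacing it by $0$ would be a strict improvement.

We now use the deviation of \cite{FFGL13}. Let $\beta$ be the vector of highest bids competing with buyer $i$, and let $\beta'$ be an independent copy. Suppose she bids $\beta'_j+\eta$ on each $j\in S$ and $0$ elsewhere. She wins at least $\{j\in S:\beta'_j\ge\beta_j\}$. This set has the same distribution as $\{j\in S:\beta_j\ge\beta'_j\}$, and the two sets cover $S$. By subadditivity her expected value is at least $v(S)/2$. Her expected payment is at most $\sum_{j\in S}(\omega_j+\eta)$. Therefore $z_i(v)\ge v(S)/2-\sum_{j\in S}(\omega_j+\eta)$. Take $\lambda_j=2(\omega_j+\eta)$, and recall that $2m\eta=\Rev$.
\end{proof}

\subsection{Deposits in a single wallet}

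Both versions of \Wallet\ reduce to the following \emph{wallet problem}, in which we drop the buyer's index. In round $t$ the fee $f_t$ is deducted. The round is \emph{busy} if the balance is still positive, and \emph{idle} otherwise. A busy round has $f_t=\bar f$.

The buyer then sees a fresh copy $z_t$ of $z$, the coin $\xi_t$, and an availability bit $A_t\in\{0,1\}$. The process $(A_t)$ is independent of her draws, is unaffected by her actions, and satisfies $\Pr(A_t=1\mid A_1,\dots,A_{t-1})\ge\sigma$. If admitted, she gains $A_tz_t$. If the round is open, she pays a deposit $y_t\in[0,A_tz_t]$ of her choice. Under every plan,
\begin{equation}\label{eq:load}
\E[y_t\mid\text{earlier rounds}]\le\rho\mu=\bar f/2.
\end{equation}
Each extra unit of fee in a round raises her expected gain in that round by at least $\sigma\mu/(3\bar f)=4$.

For a planner we define deposit targets $B_t$. Put $B_T=0$. For $t<T$, put
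\[
B_t=\begin{cases}H_t\bar f/4&\text{if }d(1)\ge\frac12,\\ \min\{\bar f,f^*\}&\text{otherwise,}\end{cases}
\qquad\text{where}\quad f^*=\min\Big\{f\ge0:\frac{\sigma\mu d(1)}3\,\phi'(f)\le1\Big\}.
\]
Here $\phi'(f)=\Pr(z>f)e^{-g(f)/r}/r$ is the right derivative. It is right-continuous, nonincreasing and eventually zero, so $f^*$ exists.

\begin{lemma}\label{lem:deposit}
Suppose round $t$ is idle. Suppose that under a plan at round $t$ there is positive probability that the round is open and $y_t<\min\{A_tz_t,B_t\}$. Then there is another plan that is strictly better for every availability process.
\end{lemma}

\begin{proof}
On this event, raise the deposit to $y'=y_t+\varepsilon$, halfway to $\min\{A_tz_t,B_t\}$. Afterwards make exactly the deposits that the old plan would have made. This is possible because the observations $(z_s,\xi_s,A_s)$ and the limits on deposits do not depend on the balance. Every later balance and fee is at least as large as before, so no later round gets worse. Condition on the outcome of round $t$. It suffices to show that the weighted future gain exceeds $\varepsilon$.

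Suppose $d(1)\ge\frac12$, and let $k=H_t$. Let $N\le k$ be the largest number such that rounds $t+1,\dots,t+N$ are all busy under the new plan. Then $N\bar f\le y'+\sum_{j=1}^Ny_{t+j}$. The event $\{N\ge j\}$ is determined before round $t+j$, so \eqref{eq:load} gives $\bar f\,\E N\le y'+\frac12\bar f\,\E N$. Since $y'<k\bar f/4$, we get $\E N<k/2$, and hence $\Pr(N<k)>\frac12$.

If $N<k$, then round $t+N+1$ is idle under both plans. By then the new plan has paid exactly $\varepsilon$ more in fees. So the expected extra fee in rounds $t+1,\dots,t+k$ exceeds $\varepsilon/2$. These rounds have weight at least $\frac12$, so the weighted gain exceeds $\frac12\cdot4\cdot\frac\varepsilon2=\varepsilon$.

Suppose instead that $d(1)<\frac12$. Since $y'<\bar f$, the fee in round $t+1$ rises from $y_t$ to $y'$. The weighted gain is at least $\frac13\sigma\mu d(1)\big(\phi(y')-\phi(y_t)\big)$. This exceeds $\varepsilon$ because $y'<f^*$.
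\end{proof}

\begin{lemma}\label{lem:wallet}
Suppose a planner deposits at least $\min\{A_tz_t,B_t\}$ in every idle open round. Then her expected total deposit $D$ satisfies
\[
\sum_{t=1}^Tg(3H_t\mu)\le\frac{72D}{\sigma^2}+Tr\ln\frac{144}\sigma.
\]
\end{lemma}

\begin{proof}
Let $\pi_t$ be the probability that round $t$ is busy. Counting deposits in idle rounds gives $D\ge\rho\sigma\sum_t(1-\pi_t)g(B_t)$. Fees come out of deposits, so also $D\ge\bar f\sum_t\pi_t\ge2\rho\sigma\sum_t\pi_tg(B_t)$. Together these give $\sum_tg(B_t)\le3D/(2\rho\sigma)=36D/\sigma^2$. It remains to show, for $t<T$, that
\begin{equation}\label{eq:target}
g(3H_t\mu)\le2g(B_t)+r\ln(144/\sigma).
\end{equation}
If $d(1)\ge\frac12$, then $3H_t\mu=144B_t/\sigma$. If $d(1)<\frac12$ and $B_t=\bar f$, then $3H_t\mu\le18B_t/\sigma$. In both cases \eqref{eq:target} follows from \eqref{eq:log}.

In the remaining case $B_t=f^*$. Let $b=\sigma\mu d(1)/3$ and $q=\Pr(z>f^*)$. The definition of $f^*$ gives $bq/r\le e^{g(f^*)/r}$. Hence
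\[
g(b)-g(f^*)\le\int_0^b\min\{q,r/s\}\,ds\le r+r\ln\max\{1,bq/r\}\le r+g(f^*).
\]
Since $3H_t\mu=9b/\sigma$, inequality \eqref{eq:log} gives $g(3H_t\mu)\le2g(f^*)+r\ln(9e/\sigma)$, which implies \eqref{eq:target}.
\end{proof}

\section{Equilibrium Strategies for Buyers with Heterogeneous Patience}\label{app:eq}

In the strategies below, every buyer reports truthfully and never surrenders any balance, whatever the history. Absent buyers are simulated. So in every run of the base auction, buyer $i$ faces fresh reports from $\prod_{j\ne i}F_j$, regardless of her own past actions and of the others' attitudes. Her balance is the only part of the history that affects her prospects. This is why her strategy need not depend on the others' attitudes. Let $D_i$ denote her expected total deposit. The revenue of either branch is at least $\sum_iD_i$.

\begin{lemma}\label{lem:eqwallet}
\Wallet\ has equilibrium strategies $s_i(d_i)$ under which every discounter satisfies $\sum_tg_i(b_{i,t}(\mu_i))\le72D_i+5Tr_i$.
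\end{lemma}

\begin{proof}
Suppose an admitted buyer with valuation $v$ makes an admissible choice of report $\hat v$ and deposit $y$. Her expected utility in the round is nonnegative and at most $z_i(v)-y$. Hence $y\le z_i(v)$. The choice $(v,y)$ is therefore admissible, is at least as good in this round, and leads to the same balance.

So she faces the wallet problem with $A_t\equiv1$. An optimal plan exists at every round by backward induction, since the deposit ranges are compact and the payoffs and transitions are continuous in the balance and the deposit. Let $s_i(d_i)$ follow such a plan in each round. By Lemma~\ref{lem:deposit}, it satisfies the hypothesis of Lemma~\ref{lem:wallet}. The bound follows from \eqref{eq:reach} and $\ln144<5$.
\end{proof}

\begin{lemma}\label{lem:buyback}
\Buyback\ has equilibrium strategies $s_i(d_i)$ under which every lookahead buyer satisfies $\sum_tg_i(b_{i,t}(\mu_i))\le8D_i+5Tr_i$.
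\end{lemma}

\begin{proof}
Drop the index $i$ and write $b_t=b_{i,t}(\mu_i)$. As before, a round is idle if the balance is zero after the fee, and busy otherwise. A discounter never deposits. A lookahead buyer deposits $\min\{z_t,b_t/4\}$ when she is admitted in an idle round, and nothing otherwise.

Let $c_t$ be the balance at the start of round $t$. The other buyers surrender nothing, so surrendering $e$ is worth exactly $e$ in expectation. Under any plan, given $c_t$, the expected utility in round $t$ is at most
\[
\tfrac12\big(\tfrac12+2f_t/\mu\big)\mu+\E[e_t-y_t]=\mu/4+c_t-\E c_{t+1},
\]
with equality if she reports truthfully. For a discounter with $c_t=0$, the weighted sum of the terms $\E[c_s-c_{s+1}]$ over $s\ge t$ is at most zero, because weights are nonincreasing and balances are nonnegative. So never depositing is optimal for her.

For a lookahead buyer, put $k'=\min\{k,T-t\}$. The terms telescope, so every plan has value at most $(k'+1)\mu/4+c_t$. Equality holds for any truthful plan that ends round $t+k'$ with balance zero. Her strategy keeps $c_{t+1}\le b_t/4$. This is immediate in idle rounds, and follows by induction in busy rounds because $b_{t-1}-b_t\le\mu$. Since $\mu\le\bar\mu$, we have $b_t\le k'\bar\mu$. She can therefore plan to make no further deposits and to surrender what is left of her balance during the next $k'$ rounds. Thus her prescribed action begins an optimal plan.

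Let $\pi_t$ be the probability that round $t$ is busy. In each round she takes part in the base auction with probability at least $\frac14$, so $D\ge\frac14\sum_t(1-\pi_t)g(b_t/4)$. Counting fees gives $D\ge\frac\mu4\sum_t\pi_t\ge\frac14\sum_t\pi_tg(b_t/4)$. Hence $\sum_tg(b_t/4)\le8D$, and \eqref{eq:log} completes the proof.
\end{proof}

\section{Proof of the Main Result}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:upper} with $\zeta_i=2z_i$ and the prices of Lemma~\ref{lem:base}. Since $b_{i,t}(2\mu_i)\le2b_{i,t}(\mu_i)$, we get $\OPT_T(\bd)\le\Phi$.

In \Static, repeating the one-round equilibrium is an equilibrium for all weights. In the other two branches, use the strategies of Lemmas~\ref{lem:eqwallet} and~\ref{lem:buyback}. Let $R_S$, $R_W$ and $R_B$ be the revenues of the three branches. These lemmas and the bound $\sum_ir_i\le\Rev$ give
\[
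\Phi\le4T\,\Rev+2\big(72R_W+8R_B+5T\,\Rev\big)\le15R_S+144R_W+16R_B.
\]
The right side is $175$ times the revenue of Algorithm~\ref{alg:main}.
\end{proof}

\section{Undominated Strategies and Learning Buyers with One Item}\label{app:one}

With one item, a valuation is a number $v$ and a lottery is a probability $x$.

\begin{lemma}\label{lem:down}
If $x$ and $P$ are downward compatible and $\tau\ge0$, then $\E(P-\tau x)^+\le r((v-\tau)^+)$.
\end{lemma}

\begin{proof}
Let $Q(v)=vx(v)-P(v)$. Let $\bar x(s)$ be the maximum of $x$ over support points at most $s$, or $0$ if there are none. We show by induction that $Q(v)\ge\int_0^v\bar x$. For the smallest support point the integral is zero. For any other $v$, let $v'$ be the smallest maximizer of $x$ among the support points below $v$. Then $\bar x=x(v')$ on $[v',v)$, and $Q(v)\ge Q(v')+(v-v')x(v')$, which completes the induction.

For $v\le\tau$ we have $P(v)\le\tau x(v)$. For $v>\tau$,
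\[
P(v)-\tau x(v)\le(v-\tau)\bar x(v)-\int_\tau^v\bar x=\int_{(\tau,v]}(s-\tau)\,d\bar x(s).
\]
Hence $\E(P-\tau x)^+\le\int_{s>\tau}(s-\tau)\Pr(v\ge s)\,d\bar x(s)\le r((v-\tau)^+)$.
\end{proof}

\begin{lemma}\label{lem:prices}
There are sequential posted prices, lying outside the supports, that earn at least $\Rev/5$ in a round. For $\lambda=2\Rev$ we have $\Pr(\max_iv_i\ge\lambda)\le\frac12$ and $\sum_ir((v_i-\lambda)^+)\le2\Rev$.
\end{lemma}

\begin{proof}
Suppose $\Pr(\max_iv_i>\tau)\le\frac12$, and let $e_i>0$ attain $r((v_i-\tau)^+)$. Under the prices $\tau+e_i$, the item reaches each buyer with probability at least $\frac12$, independently of her value. So these prices earn at least $\frac12\sum_ir((v_i-\tau)^+)$.

The common price $\lambda$ earns at most $\Rev$, so $\Pr(\max_iv_i\ge\lambda)\le\frac12$. Taking $\tau=\lambda$ above proves the last claim.

Next let $\tau$ be a median of $\max_iv_i$. The common price $\tau$ earns at least $\tau/2$. The interim rules of any one-round equilibrium are downward compatible, so Lemma~\ref{lem:down} gives $\Rev\le\tau+\sum_ir((v_i-\tau)^+)$. One of the two price vectors therefore earns at least $\Rev/4$. Lower its prices slightly, without changing which values accept.
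\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Earlier buyers in the order see nothing that depends on buyer $i$. So she cannot affect whether the item reaches her. Let $R_S$ and $R_W$ be the revenues of the two branches.

\emph{Fixed prices.} Limited liability prevents purchases above value. For a planner, declining a price below her value is dominated. For a learner, each such refusal costs at least a fixed positive amount relative to the first expert, so she makes $o(T)$ refusals in expectation. Hence $R_S\ge T\,\Rev/5-o(T)$.

\emph{Planners' wallets.} Let $A_t$ indicate that the item reaches buyer $i$. No earlier buyer can buy with a value below $\lambda$. By Lemma~\ref{lem:prices}, $(A_t)$ satisfies the conditions of the wallet problem with $\sigma=\frac12$, whatever limited-liability strategies the others use. Any plan is weakly improved by keeping its deposits and buying whenever the item is offered and $v_i>\lambda$. So by Lemma~\ref{lem:deposit}, an undominated strategy satisfies the hypothesis of Lemma~\ref{lem:wallet}. This gives
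\[
\textstyle\sum_tg_i(3H_{i,t}\mu_i)\le288D_i+6Tr_i.
\]

\emph{No-policy-regret learners' wallets.} Drop the index $i$. Let $U_0=\frac\mu3\sum_t\E A_t$, the utility of the first expert. The second expert has expected total deposit $D^*\ge\rho\sigma\mu T$. Its deposits are bounded by i.i.d.\ bounded variables of mean $\bar f/2$, while the wallet drains at rate $\bar f$. By the law of large numbers its expected final balance is $o(T)$. Its utility is therefore at least
\[
U_0+4(D^*-o(T))-D^*\ge U_0+\tfrac32\rho\mu T-o(T).
\]
For the learner, we use $a(f)-\frac13\le\frac{2f}{3\bar f}+\frac13\mathbf 1[0<f<\bar f]$. A fee strictly between $0$ and $\bar f$ empties the wallet, so such fees are no more numerous than open rounds. Since $2\mu/(3\bar f)=16$, her utility is at most $U_0+16D+\frac13\rho\mu T$. Comparing the two bounds with $\rho=\frac1{48}$ gives $\mu T\le660D+o(T)$.

\emph{Revenue.} Since $\sum_ir_i\le2\Rev$,
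\[
\Psi\le15T\,\Rev+660R_W+o(T)\le75R_S+660R_W+o(T)\le750\big(\tfrac19R_S+\tfrac89R_W\big)+o(T).
\]
Every $o(T)$ term came from a learner.

\emph{Benchmarks.} Lemma~\ref{lem:upper} with $\zeta_i=z_i$ and price $\lambda$ gives $\OPT_T(\bd)\le3T\,\Rev+\sum_{i,t}g_i(b_{i,t}(\mu_i))$. Part (a) follows from \eqref{eq:reach}.

For (b), the buyers with $\mu_i<\lambda/n$ contribute at most $T\lambda$ to this sum. Any other lookahead buyer has $\bar\mu_i\le\mu_i+\lambda\le(n+1)\mu_i$, so $b_{i,t}(\mu_i)\le(n+1)H_{i,t}\mu_i$. By \eqref{eq:log}, $\OPT_T(\bd)\le\Psi+2T\,\Rev\,(1+\ln(n+1))$.

For (c), $q_s^\dagger$ conditions on an event of probability at least $1/s$. Hence $q_s^\dagger\le\lambda+s\,\E(v-\lambda)^+$.
\end{proof}

\section{Regarding Buyers without Limited Liability}\label{app:no}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $v\in\{1,2,4,\dots,2^M\}$ with $\Pr(v\ge2^j)=2^{-j}$. Then $r(v)=1$, $\mu=\E v=1+M/2$, and $\E\min\{v,\mu\}\le1+\ln\mu$. A seller who knows $\delta$ earns $\delta\mu$ by selling the second item in the first round.

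Fix any mechanism. By Lemma~\ref{lem:down}, its revenue in the second round is at most $1$. Each first-round action determines an allocation probability $x$, an expected payment $p\ge0$, and an optimal expected second-round utility $w\in[0,\mu]$. Let $\beta(\delta)$ be the supremum of $w-p/\delta$ over all actions. It is nondecreasing in $\delta$, and it lies in $[0,\mu]$ because the buyer can sit out. So for any $J\ge1$, some $\delta\in\{2^{-1},\dots,2^{-J}\}$ has $\beta(2\delta)-\beta(\delta)\le\mu/J$.

Consider the action chosen by a buyer with this discount factor and value $v$. Optimality gives $v+\delta w-p\ge\delta\beta(\delta)$. By definition, $\delta w-p/2\le\delta\beta(2\delta)$. Subtracting gives $p\le2v+2\delta\mu/J$.

The chosen allocations and the net prices $P=p-\delta w$ are downward compatible, so $\E P^+\le1$ by Lemma~\ref{lem:down}. Also $p\le P^++\mu$. The two bounds on $p$ give $p\le P^++2\min\{v,\mu\}+2\delta\mu/J$. The total revenue, divided by $\delta\mu$, is therefore at most
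\[
\frac2J+\frac{2^J(4+2\ln\mu)}\mu.
\]
This is less than $c$ if we first take $J$ large and then take $M$ large.
\end{proof}

\end{document}
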